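\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Adot}{\dot{\mathscr A}}
\newcommand{\A}{\mathscr A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\let\ov\overline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Potential maps on uniformly acyclic domains]{Potential maps and Hardy spaces on uniformly acyclic domains}
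\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the region $\Omega$ above a Lipschitz graph, Costabel, McIntosh and Taggart constructed an operator $T$ with $dT+Td=I$ which gains one derivative in all homogeneous Besov and Triebel--Lizorkin spaces and spreads supports only along cones inside $\Omega$. We determine all open sets for which such an operator exists, cones being understood as nontangential regions. The necessary and sufficient condition is a scale invariant form of acyclicity. It holds for every bi-Lipschitz or quasiconformal image of a half-space and for Reifenberg flat domains, so the boundary may be fractal. A local version gives the regularity of the de Rham complex, with or without boundary conditions, on a class of bounded domains which includes all weakly Lipschitz domains. On the unbounded domains, we also decompose the Hardy spaces $H^p$ of exact forms supported in $\ov\Omega$ into interior atoms for all $0<p\le1$.
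\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a closed differential form supported in the closure of a domain $\Omega\subset\R^n$. Can one solve $du=f$ with a form $u$ which is again supported in $\ov\Omega$ and has one more derivative than $f$? In top degree this is the equation $\operatorname{div}u=f$ with Dirichlet conditions, for which Bogovski\u{\i} \cite{Bo} gave an integral formula. Forms of every degree on bounded strongly Lipschitz domains were treated by D.~Mitrea, M.~Mitrea and Monniaux \cite{MMM}, and by Costabel and McIntosh \cite{CM}, whose operators act on the full Besov and Triebel--Lizorkin scales.

Costabel, McIntosh and Taggart \cite[Theorem 3.3]{CMT} then considered special Lipschitz domains, that is, regions above a Lipschitz graph. They found a single operator $T$, a \emph{potential map}, which satisfies $dT+Td=I$, preserves support in $\ov\Omega$, and gains one derivative in every homogeneous Besov and Triebel--Lizorkin space. It is convolution with a kernel supported in a cone.

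These constructions need straight cones. As far as we know, regular potentials for the whole complex have remained confined to strongly Lipschitz domains; see \cite{PS} for mixed boundary conditions and \cite{Li} for a recent account with applications to extension operators. In \cite{BPS}, for example, compactness is proved on weakly Lipschitz domains, but regular potentials are obtained on strongly Lipschitz ones. More is known for single equations. Acosta, Dur\'an and Muschietti \cite{ADM} solved the divergence equation in $W^{1,p}_0$ on John domains, and converse results are in \cite{JKK}. Isett, Mao, Oh and Tao \cite{IMOT} build solution operators with prescribed supports for underdetermined systems from families of curves.

Here we remove the Lipschitz hypothesis from the theorem of \cite{CMT} and identify the condition that replaces it. For $\xi\in\partial\Omega$, consider the sets
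\[
W_M(\xi,r)=\{x\in\R^n:\ |x-\xi|<Mr,\ \dist(x,\Omega^c)>r/M\}.
\]
We call $\Omega$ \emph{uniformly acyclic} if to each $M$ there corresponds $M'$, independent of $\xi$ and $r$, such that $W_{M'}(\xi,r)$ is nonempty and every reduced real cycle in $W_M(\xi,r)$ bounds in it. We call a potential map \emph{conical} if it spreads supports only along nontangential regions (Definition \ref{def:conical}). The operator of \cite{CMT} is conical. Our main result is the following.

\begin{theorem}\label{th:intro}
Suppose that $n\ge2$ and that $\Omega$ is a nonempty proper open subset of $\R^n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is uniformly acyclic.
\item[(b)] $\Omega$ has a conical potential map, defined on test forms and subject to no estimates.
\item[(c)] $\Omega$ has a conical potential map which also acts on tempered distributions modulo polynomials, satisfies $dT+Td=I$ there, preserves support in $\ov\Omega$, and is bounded from $\dot B^s_{p,q}$ to $\dot B^{s+1}_{p,q}$ and from $\dot F^s_{p,q}$ to $\dot F^{s+1}_{p,q}$ for all $s\in\R$ and $0<p,q\le\infty$ (with $p<\infty$ for $\dot F$).
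\end{enumerate}
\end{theorem}

All bi-Lipschitz and quasiconformal images of a half-space are uniformly acyclic, as are sufficiently flat Reifenberg domains. The operator is no longer a convolution, but it has every property listed in \cite[Theorem 3.3]{CMT}. Our proof of necessity uses the conical property. For a plane domain bounded by a Jordan curve through infinity this property can be dropped, and the admissible curves are exactly the quasiconformal images of a line.

The construction has two further consequences. The first is the regularity of the de Rham complex, in all inhomogeneous Besov and Triebel--Lizorkin spaces, on bounded domains that are uniformly acyclic at small scales. This extends the regularity theorem of \cite{CM}, and to our knowledge it is new even for weakly Lipschitz domains. The second is an atomic decomposition of exact $H^p$ forms supported in a uniformly acyclic domain, for $0<p\le1$. On Lipschitz domains such decompositions are due to Chang, Krantz and Stein \cite{CKS} for functions, to Lou and McIntosh \cite{LM} for forms when $p=1$, and to \cite{CMT} when $p>n/(n+1)$. For closed forms on $\R^n$ and small $p$, see \cite{BFGK}.

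The geometric condition is of a known type. It is a scale-by-scale variant of the higher order uniformity of Alestalo \cite{Al}, Alestalo and V\"ais\"al\"a \cite{AV}, and Heinonen and Yang \cite{HY}. In the lowest degrees it amounts to the interior corkscrew and Harnack chain conditions of \cite{JK}. Several of our tools are also classical: the method of acyclic carriers, the passage between forms and cochains \cite{Wh}, integration along the fibre \cite{BT}, and kernels with prescribed support and infinitely many vanishing moments, as used for extension operators by Rychkov \cite{Ry} and, on uniform domains, by Rogers \cite{Ro}. The main point is to obtain the support condition, the moment conditions and the homotopy identity simultaneously. We construct one homotopy with the right supports and another with the right moments, and reconcile them by a Mayer--Vietoris argument in a complex of kernels.

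Section \ref{s:not} contains definitions and examples. The implication (a)$\Rightarrow$(c) is proved in Section \ref{s:pot}, and (b)$\Rightarrow$(a) in Section \ref{s:conv}, where restriction spaces are also treated. The implication (c)$\Rightarrow$(b) is trivial. Bounded domains and Hardy spaces occupy Sections \ref{s:bdd} and \ref{s:hardy}.

\section{Notation and definitions}\label{s:not}

Throughout, $n\ge2$, $\Omega$ is a nonempty proper open subset of $\R^n$, and $\Omega^-=\R^n\setminus\ov\Omega$. Put
\[
\rho(x)=\dist(x,\Omega^c),\qquad \rho^-(y)=\dist(y,\Omega),\qquad h(x,y)=\rho(x)+\rho^-(y).
\]
We write $B(x,r)$ for an open ball, $cB$ for the concentric dilate of a ball $B$, and $f_t(x)=t^{-n}f(x/t)$ for a function $f$. The sets $W_M(\xi,r)$ are defined as above for all $\xi\in\R^n$, $r>0$ and $M\ge1$. The exterior algebra is $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^n$.

For function spaces we follow \cite{CMT,Tr}. Thus $\cZ$ consists of the Schwartz functions whose moments all vanish, and its dual $\cZ'$, with the weak topology, is $\cS'$ modulo polynomials. An element of $\cZ'$ is \emph{supported in} $\ov\Omega$ if it annihilates every $\varphi\in\cZ$ with $\supp\varphi\subset\Omega^-$ (see also Remark \ref{rem:supp}). Let $(\Delta_k)_{k\in\Z}$ be Littlewood--Paley operators with $\sum_k\Delta_k=I$ and $\tilde\Delta_k\Delta_k=\Delta_k$, where $\tilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. For $0<p,q\le\infty$, the spaces $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ consist of those $u\in\cZ'$ for which $(2^{ks}\Delta_ku)_k$ lies in $\ell^q(L^p)$ and $L^p(\ell^q)$ respectively, with $p<\infty$ in the second case.

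The symbol $\Adot^s$ stands for any one of these scales, $\Adot^s_{\ov\Omega}$ for the subspace of elements supported in $\ov\Omega$, and $\Adot^s(\Omega)$ for $\Adot^s/\Adot^s_{\ov{\Omega^-}}$. The inhomogeneous spaces $\A^s\subset\cS'$ are defined in the same way, using $k\ge0$ and a low-pass filter $\Delta_0$. For these, support has its usual meaning and $\A^s(\Omega)$ is the space of restrictions to $\Omega$. We use Peetre's theorem \cite{Pe,Tr}: if $a>n/\min(p,q)$, then replacing $|\Delta_ku|$ by
\[
u_k^*(x)=\sup_{y}\,|\Delta_ku(y)|\,(1+2^k|x-y|)^{-a}
\]
gives an equivalent quasi-norm on $\Adot^s$, and likewise on $\A^s$.

For open sets $U\subset V$, write $U\prec V$ if $V\ne\emptyset$ and the inclusion induces zero on reduced real homology in all degrees. By Poincar\'e duality, $H_{n-\ell}\cong H^\ell_c$, this is equivalent to the following statement:
\begin{equation}\label{eq:prec}
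\parbox{0.82\textwidth}{$V\neq\emptyset$, and each closed $u\in C_0^\infty(U,\Lambda^\ell)$, with $\int u=0$ if $\ell=n$, equals $dv$ for some $v\in C_0^\infty(V,\Lambda^{\ell-1})$.}
\end{equation}
By de Rham's regularisation \cite{dR}, it is enough to find a distribution $v$ with compact support in $V$.

\begin{definition}\label{def:ua}
The set $\Omega$ is \emph{uniformly acyclic} if for each $M\ge1$ there is $M'\ge M$ such that $W_M(\xi,r)\prec W_{M'}(\xi,r)$ for all $\xi\in\partial\Omega$ and $r>0$. It is \emph{locally uniformly acyclic} if this is required only for $r<r_M$, for some $r_M>0$.
\end{definition}

\begin{definition}\label{def:conical}
For $\kappa>0$ let $\Gamma_\kappa(y)=\{x:h(x,y)\ge\kappa|x-y|\}$. A \emph{conical potential map} for $\Omega$ is a linear map $T:C_0^\infty(\R^n,\Lambda)\to\cD'(\R^n,\Lambda)$, lowering degrees by one, such that for some $\kappa>0$ and all $u$,
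\[
dTu+Tdu=u,\qquad \supp Tu\subset\bigcup_{y\in\supp u}\Gamma_\kappa(y).
\]
\end{definition}

If $y\in\ov\Omega$, then $\Gamma_\kappa(y)$ is the nontangential region $\{x:\rho(x)\ge\kappa|x-y|\}$. Since $\rho(y)\le\rho(x)+|x-y|$,
\begin{equation}\label{eq:deep}
\rho(x)\ge\frac{\kappa}{1+\kappa}\,\rho(y)\qquad\text{whenever }y\in\ov\Omega,\ x\in\Gamma_\kappa(y).
\end{equation}
To see that the operator of \cite{CMT} is conical, let $\Omega=\{g>0\}$, where $g(x)=x_n-\lambda(x')$ and $\lambda$ has Lipschitz constant $A$. The kernel is supported where $|x'-y'|\le\sigma(x_n-y_n)$, with $\sigma A<1$. There
\[
\sqrt{1+A^2}\,h(x,y)\ge g(x)-g(y)\ge(1-\sigma A)(x_n-y_n)\ge\frac{1-\sigma A}{\sqrt{1+\sigma^2}}\,|x-y|.
\]

We next give examples. A homeomorphism $f$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $|x-y|\le t|x-z|$ implies $|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$. Bi-Lipschitz maps, quasiconformal self-maps of $\R^n$, and inverses of quasisymmetric maps are quasisymmetric \cite{He}. We say that $\Omega$ is \emph{$\varepsilon$-Reifenberg flat} at scale $R$ if for each $\xi\in\partial\Omega$ there is a unit vector $\nu$ such that a point $x\in B(\xi,R)$ lies in $\Omega$ when $(x-\xi)\cdot\nu>\varepsilon R$ and outside $\Omega$ when $(x-\xi)\cdot\nu<-\varepsilon R$.

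\begin{proposition}\label{prop:ex}
\begin{enumerate}
\item[(i)] The image of a half-space under a quasisymmetric self-map of $\R^n$ is uniformly acyclic. This covers all special Lipschitz domains.
\item[(ii)] Suppose that $\Omega$ is bounded, and that each boundary point has an open neighbourhood $U$ such that $(U,U\cap\Omega)$ is a quasisymmetric image of the pair (unit ball, upper half-ball). Then $\Omega$ is locally uniformly acyclic. This covers all bounded weakly Lipschitz domains.
\item[(iii)] There is $\varepsilon=\varepsilon(n)>0$ such that a set which is $\varepsilon$-Reifenberg flat at all scales (at all small scales) is uniformly acyclic (locally uniformly acyclic).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f$ be quasisymmetric, $O$ open, $\xi\in\partial O$ and $z\neq\xi$. Put $r=|z-\xi|$ and $r'=|f(z)-f(\xi)|$. If $x\in W^O_M(\xi,r)$ and $w\notin O$, then $r/M\le|x-\xi|\le Mr$ and $|x-\xi|\le M^2|x-w|$. Hence
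\[
|f(x)-f(\xi)|\le\eta(M)r',\qquad r'\le\eta(M)\eta(M^2)|f(x)-f(w)|.
\]
So $f(W_M^O(\xi,r))\subset W^{f(O)}_{M_1}(f(\xi),r')$, with $M_1$ depending only on $M$ and $\eta$. When $O$ is a half-space and $\Omega=f(O)$, we apply this to $f^{-1}$ and then to $f$, and obtain
\[
W^\Omega_M(f(\xi),r')\subset f\big(W^O_{M_1}(\xi,r)\big)\subset W^\Omega_{M_2}(f(\xi),r').
\]
We may take $M_1>1$. The middle set is then homeomorphic to a nonempty convex set, and $r'>0$ is arbitrary.

(ii) Cover $\partial\Omega$ by finitely many charts. For given $M$ and small $r'$, the sets above and their nearest boundary points lie in one chart, and the same argument applies.

(iii) Flatness gives
\begin{equation}\label{eq:flat}
\big|\rho(x)-\max\{(x-\xi)\cdot\nu,0\}\big|\le\varepsilon R\qquad\forall x\in B(\xi,R/2).
\end{equation}
Thus on each ball $B(x,\rho(x)/2)$ the function $\rho$ is within $8\varepsilon\rho$ of an affine function with unit gradient. Gluing these affine functions by a Whitney partition of unity yields a smooth $\tilde\rho$ with $\tilde\rho/\rho=1+O(\varepsilon)$ and $|\nabla\tilde\rho|=1+O(\varepsilon)$. Move each point of $W_M(\xi,r)$ along the flow of $\nabla\tilde\rho/|\nabla\tilde\rho|^2$ until $\tilde\rho=2Mr$. For small $\varepsilon$ the trajectories stay in $B(\xi,5Mr)\cap\{\rho>r/(2M)\}$ and end where $\rho>Mr$. By \eqref{eq:flat} with $R=10Mr$, the end points lie in the convex set $\{x\in B(\xi,5Mr):(x-\xi)\cdot\nu>Mr/2\}$, which is contained in $W_{10M}(\xi,r)$. Hence $W_M(\xi,r)\prec W_{10M}(\xi,r)$. Only scales up to a multiple of $Mr$ were used.
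\end{proof}

\section{The potential map for uniformly acyclic domains}\label{s:pot}

This section proves the following precise form of (a)$\Rightarrow$(c).

\begin{theorem}\label{th:main}
Suppose that $\Omega$ is uniformly acyclic. Then there is a linear operator $T$, lowering degrees by one, such that:
\begin{enumerate}
\item[(i)] $T$ is continuous on $\cZ(\R^n,\Lambda)$ and on $\cZ'(\R^n,\Lambda)$;
\item[(ii)] $T$ is bounded from $\Adot^s(\R^n,\Lambda)$ to $\Adot^{s+1}(\R^n,\Lambda)$, for every scale $\Adot$ and every $s\in\R$;
\item[(iii)] $dT+Td=I$ on $\cZ'(\R^n,\Lambda)$;
\item[(iv)] $T$ preserves support in $\ov\Omega$, and so is bounded from $\Adot^s_{\ov\Omega}(\R^n,\Lambda)$ to $\Adot^{s+1}_{\ov\Omega}(\R^n,\Lambda)$;
\item[(v)] on test forms, $T$ is a conical potential map with values in $C^\infty(\R^n,\Lambda)$, given by a kernel satisfying $|\partial^\alpha T(x,y)|\le C_\alpha|x-y|^{1-n-|\alpha|}$.
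\end{enumerate}
\end{theorem}

We record the consequence for the de Rham complex first.

\begin{corollary}\label{cor:exact}
Suppose that $\Omega$ is uniformly acyclic and $s\in\R$. Then the complex
\[
0\to\Adot^{s}_{\ov\Omega}(\R^n,\Lambda^0)\xrightarrow{d}\Adot^{s-1}_{\ov\Omega}(\R^n,\Lambda^1)\xrightarrow{d}\cdots\xrightarrow{d}\Adot^{s-n}_{\ov\Omega}(\R^n,\Lambda^n)\to0
\]
is exact. In each of its spaces, $dT$ is a bounded projection onto the closed forms.
\end{corollary}

\begin{proof}
The form $dTu$ is closed, and it equals $u$ when $du=0$.
\end{proof}

To prepare for Section \ref{s:bdd}, we carry out the construction in two cases at once. In the \emph{global case}, $\Omega$ is uniformly acyclic and $r$ runs through all powers of $2$. In the \emph{local case}, $\Omega$ is locally uniformly acyclic and $r$ runs through the powers of $2$ below a threshold, which is at most $1$ and is lowered finitely many times.

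\subsection{A complex of kernels}

Let $\cK^m$ be the space of families $A=(A_r)$ of integral operators which map $\ell$-forms to $(\ell+m)$-forms and have smooth kernels satisfying
\begin{equation}\label{eq:K}
|\partial^\alpha_{x,y}A_r(x,y)|\le C_{\alpha,N}\,r^{-m-n-|\alpha|}\big(1+|x-y|/r\big)^{-N}\qquad\forall\alpha,N,
\end{equation}
with constants independent of $r$. We need two subspaces.
\begin{itemize}
\item $A\in\cM^m$ if all moments of $A_r(x,y)$ in $x$, and all moments in $y$, vanish.
\item $A\in\cC^m$ if there is $\kappa>0$ such that
\begin{equation}\label{eq:C}
h(x,y)\ge\kappa\,(r+|x-y|)
\end{equation}
on the support of the kernel of each $A_r$. In the local case this is required only at those points of the support where $r+|x-y|<\kappa$.
\end{itemize}
Put
\[
(DA)_r=dA_r-(-1)^mA_rd,\qquad A^\sharp_r=A_r-A_{2r}.
\]
Then $D^2=0$, and $D$ maps $\cK^m,\cM^m,\cC^m$ into $\cK^{m+1},\cM^{m+1},\cC^{m+1}$ respectively. The operation $\sharp$ preserves each space and commutes with $D$.

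\begin{lemma}\label{lem:poincare}
Suppose that $A\in\cK^m$, $m\le0$ and $DA=0$. If $m=0$, suppose also that $\int A_ru=0$ for all test $n$-forms $u$. Then $A=DE$ for some $E\in\cK^{m-1}$.
\end{lemma}

\begin{proof}
Conjugation by the pull-back under $x\mapsto rx$ commutes with $D$ and turns the kernel into $r^{m+n}A_r(rx,ry)$. So we may take $r=1$, provided that the bounds for $E$ depend only on those for $A$.

Operators of degree $m$ correspond bijectively to $(n+m)$-forms $\omega_A$ on $\R^n\times\R^n$ through
\[
Au(x)=(-1)^{n\ell}\int_y\omega_A(x,y)\wedge u(y)\qquad(u\text{ an $\ell$-form}),
\]
where the factors $dy_i$ are moved to the right before integrating. Stokes' theorem gives $\omega_{DA}=d\omega_A$. In the coordinates $(z,y)$, where $z=x-y$, condition \eqref{eq:K} says that all derivatives of $\omega_A$ decrease rapidly in $z$, uniformly in $y$.

We integrate along the fibre as in \cite{BT}. Fix $e\in C_0^\infty(\R)$ with $\int e=1$. For $1\le i\le n$, write $\omega=\omega'+dz_i\wedge\omega''$ with $\omega',\omega''$ free of $dz_i$, and set
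\[
\bar\omega=\int_\R\omega''\,dz_i,\qquad \Pi_i\omega=e(z_i)\,dz_i\wedge\bar\omega,\qquad J_i\omega=\int_{-\infty}^{z_i}\big(\omega''|_{z_i=t}-e(t)\bar\omega\big)\,dt,
\]
the integrals being taken coefficientwise. The last integrand has integral zero over $\R$, so both $\Pi_i$ and $J_i$ preserve the decay condition. Differentiation gives $dJ_i+J_id=I-\Pi_i$, and in particular $\Pi_i$ commutes with $d$. As $\omega_A$ is closed,
\[
\omega_A-\Pi_n\cdots\Pi_1\omega_A=d\sum_{i=1}^nJ_i\Pi_{i-1}\cdots\Pi_1\omega_A.
\]
The form $\Pi_n\cdots\Pi_1\omega_A$ is divisible by $dz_1\wedge\dots\wedge dz_n$, so it is zero if $m<0$. If $m=0$, its coefficient is $e(z_1)\cdots e(z_n)\int_{\R^n\times\{y\}}\omega_A$, which vanishes by the additional hypothesis.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that $A\in\cM^m$. In the global case, $\sum_rA_r$ converges pointwise on $\cZ$ and on $\cZ'$ to a continuous operator, which is bounded from $\Adot^s$ to $\Adot^{s-m}$. Moreover, for $r=2^{-j}$,
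\begin{equation}\label{eq:point}
\sup_{|z-x|\le r}|\partial^\alpha A_ru(z)|\le C_\alpha r^{-m-|\alpha|}\sum_k2^{-|j-k|}u_k^*(x).
\end{equation}
In the local case, the sum converges pointwise on $\cS$ and on $\cS'$ to a continuous operator, which is bounded from $\A^s$ to $\A^{s-m}$. Finally, a single operator satisfying \eqref{eq:K} with $r=1$ is bounded from $\A^s$ to $\A^t$ for all $s,t$.
\end{lemma}

\begin{proof}
We use the standard almost orthogonality estimate (compare \cite{FJ}). Suppose that two kernels satisfy the bounds \eqref{eq:K} with $m=0$ at scales $2^{-j}$ and $2^{-j'}$, and that the one at the smaller scale has vanishing moments in the variable of integration. Expand the other by Taylor's formula. This shows that, for every $L$, their composition multiplied by $2^{L|j-j'|}$ satisfies \eqref{eq:K} uniformly in $j,j'$. Either scale may be used here, since for given $\alpha,N$ a change of scale costs only a fixed power of $2^{|j-j'|}$.

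Consequently, with $r=2^{-j}$, the kernels of
\begin{equation}\label{eq:ao}
2^{L|j-k|}A_r\tilde\Delta_k\qquad\text{and}\qquad 2^{L|i-j|+L|j-k|}\Delta_iA_r\tilde\Delta_k
\end{equation}
satisfy \eqref{eq:K} uniformly in $i,j,k$. Now write $A_ru=\sum_kA_r\tilde\Delta_k\Delta_ku$.

The topology of $\cZ$ is given by the norms $p_N(\varphi)=\sup_{k,x}2^{N|k|}(1+|x|)^N|\Delta_k\varphi(x)|$. Since $1+|x|\le2^{|j|}(1+|y|)(1+2^j|x-y|)$, the bounds for \eqref{eq:ao} give $p_N(A_r\varphi)\le C2^{-|j|}p_{N'}(\varphi)$ for a suitable $N'$. This proves the assertion on $\cZ$. Applied to the transposed kernels, it proves the assertion on $\cZ'$.

Next, $|\Delta_ku(y)|\le2^{a|j-k|}(1+2^j|x-y|)^au_k^*(x)$. With \eqref{eq:ao} this gives \eqref{eq:point} and also, for every $L$,
\[
|\Delta_iA_ru|\le C2^{jm}\sum_k2^{-L|i-j|-L|j-k|}u_k^*.
\]
Taking $L$ large and summing over $j$, we get
\[
2^{i(s-m)}\Big|\Delta_i\sum_rA_ru\Big|\le C\sum_k2^{-|i-k|}2^{ks}u_k^*.
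\]
Convolution with $(2^{-|i|})$ is bounded on $\ell^q(L^p)$ and on $L^p(\ell^q)$, so Peetre's theorem gives the bound on $\Adot^s$.

The local case is identical, with $i,j,k\ge0$. The low-pass filter has the largest scale, so its moments are never needed. For the same reason, no moments of $A_r$ are needed when $j=0$, which gives the last assertion.
\end{proof}

Fix $\phi\in\cS$ whose Fourier transform has compact support and equals $1$ near the origin, and let $\Phi_ru=\phi_r*u$. Then $\Phi\in\cK^0$ and $D\Phi=0$. The symbol of $\Phi_r^\sharp$ is supported in an annulus. Hence
\begin{equation}\label{eq:Y}
Y_r=d^*(dd^*+d^*d)^{-1}\Phi_r^\sharp\qquad\text{satisfies}\qquad Y\in\cM^{-1},\quad DY=\Phi^\sharp.
\end{equation}
This is the homotopy with the right moments.

\subsection{A homotopy with the right supports}

Acyclicity enters the construction only through the next result.

\begin{proposition}\label{prop:P}
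There exist $P\in\cK^0$ and $H\in\cK^{-1}$ such that $DP=0$, $DH=P^\sharp$, and $\int P_ru=\int u$ for all test $n$-forms $u$. The kernels of $P_r$ and $H_r$ are supported where
\begin{equation}\label{eq:Psupp}
|x-y|\le Cr\qquad\text{and}\qquad h(x,y)\ge r/C.
\end{equation}
In particular $P\in\cC^0$ and $H\in\cC^{-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: carriers.} An \emph{$r$-cell} is a closed face, of any dimension, of a cube of the grid $r\Z^n$. It is oriented by the order of the coordinates and labelled with its scale $r$. Write $\partial\tau=\sum_\sigma[\tau:\sigma]\sigma$, and let $x_\sigma$ be the vertex of $\sigma$ with the smallest coordinates. Call an $r$-cell $\sigma$ \emph{near} if $\dist(\sigma,\Omega)\le3r$, and put
\[
U_M(\sigma)=\begin{cases}W_M(x_\sigma,r)&\text{if $\sigma$ is near,}\\ B(x_\sigma,Mr)&\text{otherwise.}\end{cases}
\]
If $\tau\supset\sigma$ is an $r$-cell or a $2r$-cell, then $\tau$ is near whenever $\sigma$ is. Therefore
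\begin{equation}\label{eq:nest}
U_M(\tau)\subset U_{2M+2n}(\sigma).
\end{equation}
Also, for each $M$ there is $M'$ such that
\begin{equation}\label{eq:carrier}
U_M(\sigma)\prec U_{M'}(\sigma)\qquad\text{for all }\sigma.
\end{equation}
Indeed, $U_M(\sigma)$ is a ball if $\sigma$ is not near or if $\rho(x_\sigma)\ge(M+1)r$. Otherwise some $\xi\in\partial\Omega$ lies within $M_1r$ of $x_\sigma$, where $M_1=M+n+3$, and Definition \ref{def:ua} gives
\[
U_M(\sigma)\subset W_{M+M_1}(\xi,r)\prec W_{M_2}(\xi,r)\subset U_{M_1+M_2}(\sigma).
\]
We shall use \eqref{eq:carrier} for only finitely many $M$, so in the local case it is available for all small $r$.

\emph{Step 2: uniform primitives.} Consider collections $(z_\sigma)$ of $\ell$-forms, indexed by the cells of one dimension and of all scales. Call such a collection \emph{tame} if there is $M$ with $z_\sigma\in C_0^\infty(U_M(\sigma),\Lambda^\ell)$ for all $\sigma$, and if the pull-backs of the $z_\sigma$ under the maps $x\mapsto x_\sigma+rx$ form a \emph{finite} set. A tame collection satisfies $|\partial^\alpha z_\sigma|\le C_\alpha r^{-\ell-|\alpha|}$.

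We claim that a tame collection of closed forms, with integrals zero if $\ell=n$, has a tame collection of primitives. Take $M'$ from \eqref{eq:carrier} and an integer $\nu>2nM'$. Let $V_\sigma$ be the interior of the union of those closed cubes of the grid $(r/\nu)\Z^n$ which meet $U_{M'}(\sigma)$. Then
\[
U_{M'}(\sigma)\subset V_\sigma\subset U_{2M'}(\sigma),
\]
so by \eqref{eq:prec} $z_\sigma$ has a primitive in $C_0^\infty(V_\sigma,\Lambda^{\ell-1})$. After pull-back there are only finitely many pairs $(z_\sigma,V_\sigma)$. Choosing one primitive for each pair proves the claim. Since the sets $V_\sigma$ are nonempty, the same reasoning gives a tame collection $(f_\sigma)_{\dim\sigma=n}$ of $n$-forms with $\int f_\sigma=1$.

\emph{Step 3: induction on the dimension.} By downward induction we find tame collections $(f_\sigma)$, with $f_\sigma$ of degree $\dim\sigma$, such that
\begin{equation}\label{eq:f}
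df_\sigma=\sum_\tau[\tau:\sigma]f_\tau.
\end{equation}
At each step the right side is tame by \eqref{eq:nest}, and closed because $\partial^2=0$. When $\dim\sigma=n-1$ its integral is $1-1=0$. So Step 2 applies.

If the $r$-cell $\sigma$ lies in a $2r$-cell $\hat\sigma$ of the same dimension, put $f'_\sigma=f_{\hat\sigma}$. Otherwise put $f'_\sigma=0$. These collections are tame by \eqref{eq:nest}. They also satisfy \eqref{eq:f}, because subdivision commutes with $\partial$. A second downward induction gives tame collections $(g_\sigma)$, with $g_\sigma$ of degree $\dim\sigma-1$, such that
\begin{equation}\label{eq:g}
dg_\sigma=f_\sigma-f'_\sigma-\sum_\tau[\tau:\sigma]g_\tau.
\end{equation}
Here the right side has integral zero when $\dim\sigma=n$, and it is closed by \eqref{eq:f}, the induction hypothesis and $\partial^2=0$. When $\dim\sigma=0$ it is a compactly supported constant, hence zero, and we take $g_\sigma=0$.

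\emph{Step 4: the operators.} For a smooth $\ell$-form $v$, define
\[
F_rv=\sum_\sigma\Big(\int_\sigma v\Big)f_\sigma,\qquad X_rv=\sum_\sigma\Big(\int_\sigma v\Big)g_\sigma,
\]
summing over the $r$-cells of dimension $\ell$. Note that $F_{2r}v=\sum_\sigma(\int_\sigma v)f'_\sigma$. Stokes' theorem, \eqref{eq:f} and \eqref{eq:g} give
\[
dF_r=F_rd,\qquad dX_r+X_rd=F_r-F_{2r}.
\]
Take $\theta\in C_0^\infty(B(0,1))$ with $\int\theta=1$, and put $\Theta(x)=\theta(x)x$. As in \cite{CMT}, let
\[
S_ru=\theta_r*u,\qquad L_ru=\int_r^{2r}\Theta_t*\lrcorner\,u\,dt,
\]
where $\lrcorner$ is the interior product. From $\frac{d}{dt}\theta_t=-\operatorname{div}(\Theta_t)$ we get $dL_r+L_rd=S_r-S_{2r}$. Now set
\[
P_r=F_rS_r,\qquad H_r=F_rL_r+X_rS_{2r}.
\]
Then $P_r$ commutes with $d$ and preserves integrals of $n$-forms, and
\[
dH_r+H_rd=F_r(S_r-S_{2r})+(F_r-F_{2r})S_{2r}=P_r-P_{2r}.
\]
The contribution of a cell $\sigma$ to either kernel is supported where $x\in U_M(\sigma)$ and $\dist(y,\sigma)\le2r$, for a fixed $M$. There $\rho(x)>r/M$ if $\sigma$ is near, and $\rho^-(y)>r$ if it is not. This proves \eqref{eq:Psupp}. The contributions have bounded overlap, so tameness gives \eqref{eq:K}.
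\end{proof}

Lemma \ref{lem:poincare} applies to $P-\Phi$. We fix $G\in\cK^{-1}$ with
\begin{equation}\label{eq:G}
P-\Phi=DG.
\end{equation}
Although Definition \ref{def:ua} concerns only the inside of $\Omega$, it now follows that there is room on both sides of the boundary.

\begin{corollary}\label{cor:cork}
There are $c\in(0,\frac14]$ and $r_0\in(0,\infty]$, with $r_0=\infty$ in the global case, such that the following holds for $0<t<r_0$. Each point of $\ov\Omega$ is within distance $t$ of a point where $\rho\ge4ct$, and each point of $\Omega^c$ is within distance $t$ of a point where $\rho^-\ge4ct$.
\end{corollary}

\begin{proof}
Since $P_r$ preserves integrals, for every $y$ there is $x$ with $P_r(x,y)\ne0$. Applying \eqref{eq:G} to the constant $0$-form $1$ gives $P_r1=1$, so for every $x$ there is $y$ with $P_r(x,y)\neq0$. Now use \eqref{eq:Psupp}, with $t/2<Cr\le t$.
\end{proof}

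\subsection{Correction of moments}

The following lemma is of the kind used in \cite{Ry,Ro}. Its proof is the usual argument for Borel's theorem. Write $\|\varphi\|_{(i)}=\sup_{x,\,|\beta|\le i}(1+|x|)^i|\partial^\beta\varphi(x)|$.

\begin{lemma}\label{lem:borel}
Suppose that $0<c<1$. There are numbers $1=t_0<t_1<\cdots$ and a bounded set $\mathcal B\subset\cS$ with the following property. Whenever $|z_i|\le10t_i$ for all $i$, some $\psi\in\mathcal B$ vanishes outside $\bigcup_iB(z_i,ct_i)$ and satisfies $\int\psi=1$ and $\int x^\alpha\psi=0$ for all $\alpha\ne0$.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(B(0,c))$ with $\int\zeta=1$. Put $\psi^0=\zeta(\cdot-z_0)$ and, recursively,
\[
\psi^i=\sum_{|\alpha|=i}\frac{(-1)^{i}\mu_\alpha}{\alpha!}\,\big(\partial^\alpha\zeta_{t_i}\big)(\cdot-z_i),\qquad \mu_\alpha=-\int x^\alpha(\psi^0+\dots+\psi^{i-1}).
\]
The moments of $\psi^i$ of order less than $i$ vanish, and those of order $i$ are the $\mu_\alpha$. Thus $\psi^0+\dots+\psi^i$ has the required moments up to order $i$. Moreover $\|\psi^i\|_{(i)}\le C_it_i^{-n}$, where $C_i$ depends on $t_0,\dots,t_{i-1}$ but not on $t_i$ or on the points $z_k$. For $i\ge1$ choose $t_i\ge2t_{i-1}$ with $C_it_i^{-n}\le2^{-i}$, and let $\psi=\sum_i\psi^i$.
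\end{proof}

\begin{remark}\label{rem:supp}
In the global case, an element of $\cZ'$ supported in $\ov\Omega$ has a representative in $\cS'$ which vanishes on $\Omega^-$. To see this, take any representative $u$, and $N$ such that $u$ is bounded with respect to $\|\cdot\|_{(N)}$. Let $\varphi\in C_0^\infty(\Omega^-)$ have vanishing moments up to order $N$. Apply the steps $i>N$ of the last proof to $\varphi$, with large $t_i$ and with balls in $\Omega^-$ supplied by Corollary \ref{cor:cork}. This changes $\varphi$ by an arbitrarily small amount in $\|\cdot\|_{(N)}$ and produces an element of $\cZ$ supported in $\Omega^-$. So $u(\varphi)=0$. Hence $u$ agrees on $\Omega^-$ with a polynomial, which we subtract.
\end{remark}

\begin{proposition}\label{prop:split}
For every $m$, we have $\cK^m=\cC^m+\cM^m$.
\end{proposition}

\begin{proof}
Take $c$ and $r_0$ from Corollary \ref{cor:cork}. Fix $\chi\in C_0^\infty(B(0,n))$ whose translates by $\Z^n$ sum to $1$. Given $A\in\cK^m$, a scale $r$ and $a,b\in r\Z^n$, put
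\[
A^{ab}(x,y)=\chi\Big(\frac{x-a}r\Big)\chi\Big(\frac{y-b}r\Big)A_r(x,y),\qquad R=\frac nc\,(r+|a-b|).
\]
On $\supp A^{ab}$ we have $|x-a|\le cR$, $|y-b|\le cR$ and $R/C\le r+|x-y|\le R$. We shall construct a kernel $E^{ab}$ which has the same moments as $A^{ab}$ in each variable, and which vanishes outside the closed set
\begin{equation}\label{eq:goodset}
\{h(x,y)\ge\kappa(r+|x-y|)\}\cup\{r+|x-y|\ge\kappa r_0\},
\end{equation}
where $\kappa>0$ depends only on $n$ and $c$.

If $h(a,b)\ge R$, then $h\ge R/2$ on $\supp A^{ab}$. In this case, and also when $R\ge r_0$, we may take $E^{ab}=A^{ab}$.

In the remaining case $\dist(a,\Omega)<2R$ and $\dist(b,\Omega^c)<2R$. For $R\le t<r_0$, Corollary \ref{cor:cork} gives points $a_t,b_t$ with
\[
|a_t-a|\le3t,\quad\rho(a_t)\ge4ct,\qquad|b_t-b|\le3t,\quad\rho^-(b_t)\ge4ct.
\]
For $t\ge r_0$, which occurs only in the local case, put $a_t=a+10te_n$ and $b_t=b-10te_n$. Let $\psi,\psi'\in\mathcal B$ be given by Lemma \ref{lem:borel} for the points $z_i=(a_{Rt_i}-a)/R$ and $z_i=(b_{Rt_i}-b)/R$ respectively. With $\delta$ the Dirac mass, define $E^{ab}$ by the convolution on $\R^{2n}$
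\[
E^{ab}=A^{ab}*\big(\psi_R\otimes\delta+\delta\otimes\psi'_R-\psi_R\otimes\psi'_R\big).
\]
Then $A^{ab}-E^{ab}=A^{ab}*\big((\delta-\psi_R)\otimes(\delta-\psi'_R)\big)$ has vanishing moments in each variable.

Suppose that $E^{ab}(x,y)\ne0$. Then either $|x-a_t|\le2ct$ for some $t\ge R$, or $|x-a|\le cR$, in which case we put $t=0$. Likewise either $|y-b_{t'}|\le2ct'$ for some $t'\ge R$, or $|y-b|\le cR$ and we put $t'=0$. As there is no term $\delta\otimes\delta$, we can arrange that $\tau=\max(t,t')\ge R$.
\begin{itemize}
\item If $\tau<r_0$, then $h(x,y)\ge2c\tau$ and $r+|x-y|\le9\tau$.
\item If $\tau=t\ge r_0$, then $(x-a)\cdot e_n\ge9\tau$ and $(y-b)\cdot e_n\le4\tau$, so $|x-y|\ge4r_0$. The case $\tau=t'\ge r_0$ is symmetric.
\end{itemize}
Thus $(x,y)$ belongs to \eqref{eq:goodset}.

It remains to sum over $a$ and $b$. For every $N$ we have $|\partial^\alpha A^{ab}|\le Cr^{-m-n-|\alpha|}(R/r)^{-3N}$. Since $\mathcal B$ is bounded in $\cS$,
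\begin{align*}
r^{m+n+|\alpha|}|\partial^\alpha E^{ab}(x,y)|
&\le C\Big(\frac Rr\Big)^{-3N}\Big(1+\frac{|x-a|}R\Big)^{-N}\Big(1+\frac{|y-b|}R\Big)^{-N}\\
&\le C\Big(1+\frac{|x-a|}r\Big)^{-N}\Big(1+\frac{|a-b|}r\Big)^{-N}\Big(1+\frac{|b-y|}r\Big)^{-N}.
\end{align*}
Hence $A'_r=\sum_{a,b}E^{ab}$ satisfies \eqref{eq:K}, and its moments may be computed term by term. So $A'\in\cC^m$ and $A-A'\in\cM^m$.
\end{proof}

\subsection{Construction and properties of $T$}

We now reconcile the homotopies $H$ and $Y$. By Proposition \ref{prop:P}, \eqref{eq:Y} and \eqref{eq:G},
\[
D(H-G^\sharp-Y)=P^\sharp-(P-\Phi)^\sharp-\Phi^\sharp=0.
\]
Lemma \ref{lem:poincare} therefore gives $E\in\cK^{-2}$ with $H-G^\sharp-Y=DE$. Using Proposition \ref{prop:split}, write
\[
G=G_1+G_2\in\cC^{-1}+\cM^{-1},\qquad E=E_1+E_2\in\cC^{-2}+\cM^{-2},
\]
and define the family
\begin{equation}\label{eq:Tr}
(T_r):=H-G_1^\sharp-DE_1=Y+G_2^\sharp+DE_2.
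\end{equation}
The first expression lies in $\cC^{-1}$ and the second in $\cM^{-1}$, so $(T_r)$ lies in both. Furthermore
\begin{equation}\label{eq:tele}
dT_r+T_rd=\tilde P_r-\tilde P_{2r},\qquad\text{where}\quad\tilde P:=P-DG_1=\Phi+DG_2\in\cC^0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $T=\sum_rT_r$. Parts (i) and (ii) follow from Lemma \ref{lem:sum}.

By the same lemma, $(DG_2)_ru\to0$ in $\cZ'$ as $r\to0$ and as $r\to\infty$. Hence $\tilde P_ru\to u$ as $r\to0$, and $\tilde P_ru\to0$ as $r\to\infty$. Summing \eqref{eq:tele} gives (iii).

For (iv), let $\varphi\in\cZ$ be supported in $\Omega^-$, and let $T^t$ be the transpose of $T$. By \eqref{eq:C}, each $T_r^t\varphi$, and hence $T^t\varphi\in\cZ$, is supported in the closed set $\{y:\rho^-(y)\ge\kappa\dist(y,\supp\varphi)\}$. This set lies in $\Omega^-$. So $Tu(\varphi)=u(T^t\varphi)=0$ whenever $u$ is supported in $\ov\Omega$.

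For (v), let $u$ be a test form and $A\in\cM^m$. The supremum of each derivative of $A_ru$ is $O(r^{-m-n})$ as $r\to\infty$. By Taylor's formula it is $O(r^N)$, for every $N$, as $r\to0$. Since $n\ge2$, the series $\sum_rT_ru$ converges uniformly with all its derivatives, and \eqref{eq:tele} again gives $dTu+Tdu=u$. The kernel bounds follow by summing \eqref{eq:K}, and the conical property follows from \eqref{eq:C}.
\end{proof}

\section{Complementary domains, restriction spaces and the converse}\label{s:conv}

Suppose that $\Omega$ is uniformly acyclic. Define $\tilde T$ on $\ell$-forms $u$ by
\begin{equation}\label{eq:dual}
\int\tilde Tu\wedge w=(-1)^\ell\int u\wedge Tw.
\end{equation}
Integration by parts gives $d\tilde T+\tilde Td=I$. By Corollary \ref{cor:cork}, $\Omega^c=\ov{\Omega^-}$, so the function $h$ associated with $\Omega^-$ is $h(y,x)$. Up to signs and the order of its entries, the kernel of $\tilde T$ is $\sum_rT_r(y,x)$. Therefore the proof of Theorem \ref{th:main} applies to $\tilde T$ and $\Omega^-$. Passing to quotients, we obtain the following result.

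\begin{proposition}\label{prop:R}
Suppose that $\Omega$ is uniformly acyclic. Then $\tilde T$ induces bounded operators $R:\Adot^s(\Omega,\Lambda)\to\Adot^{s+1}(\Omega,\Lambda)$ with $dR+Rd=I$. In particular, for each $s\in\R$ the complex
\[
0\to\Adot^{s}(\Omega,\Lambda^0)\xrightarrow{d}\Adot^{s-1}(\Omega,\Lambda^1)\xrightarrow{d}\cdots\xrightarrow{d}\Adot^{s-n}(\Omega,\Lambda^n)\to0
\]
is exact.
\end{proposition}

The next result completes the proof of Theorem \ref{th:intro}. Applied to $\tilde T$, it also shows that $\Omega^-$ is uniformly acyclic whenever $\Omega$ is.

\begin{theorem}\label{th:conv}
Suppose that $\Omega$ has a conical potential map $T$ with constant $\kappa$. Then $\Omega$ is uniformly acyclic, with $M'=2LM$, where $L=1+2/\kappa$.
\end{theorem}

\begin{proof}
Fix $\xi\in\partial\Omega$, $r$ and $M$. Put $B=B(\xi,Mr)$ and $V=W_{2LM}(\xi,r)$, and take $\chi\in C_0^\infty(2LB)$ equal to $1$ on $LB$. For $w\in C_0^\infty(B,\Lambda)$, let
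\[
v=w-d(\chi Tw)=\chi\,Tdw-d\chi\wedge Tw.
\]
If $x\in\supp(d\chi\wedge Tw)$, then for some $y\in B$,
\[
\rho(x)\ge\kappa|x-y|-\rho^-(y)\ge\kappa(L-1)Mr-Mr=Mr.
\]
If $dw$ is supported in $W_M(\xi,r)$, then $\rho>r/(LM)$ on $\supp Tdw$ by \eqref{eq:deep}. In that case, therefore, $v$ has compact support in $V$.

Take first an $n$-form $w$ with $\int w=1$. Then $\int v=1$, so $V\ne\emptyset$. Next let $u\in C_0^\infty(W_M(\xi,r),\Lambda^\ell)$ be closed, with $\int u=0$ if $\ell=n$. Since $B$ is a ball, $u=dw$ for some $w\in C_0^\infty(B,\Lambda^{\ell-1})$. Then $dv=u$, which verifies \eqref{eq:prec}.
\end{proof}

In the plane, the conical property is not needed for the converse. We use the theorem of Vodop'yanov, Gol'dshtein and Latfullin \cite{VGL}. It implies that if a plane domain bounded by a Jordan curve through infinity has a bounded extension operator for functions with square integrable gradient, then the curve satisfies Ahlfors' three-point condition. By \cite{Ah}, such a curve is the image of a line under a quasiconformal self-map of $\R^2$.

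\begin{proposition}\label{prop:plane}
Suppose that $\Omega\subset\R^2$ is one of the two domains bounded by a Jordan curve through infinity. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is the image of a half-plane under a quasiconformal self-map of $\R^2$.
\item[(b)] $\Omega$ is uniformly acyclic.
\item[(c)] Each $2$-form in $\dot H^{-1}=\dot F^{-1}_{2,2}$ supported in $\ov\Omega$ equals $dv$ for some $v\in L^2(\R^2,\Lambda^1)$ which vanishes on $\Omega^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:ex} gives (a)$\Rightarrow$(b). Under (b), Corollary \ref{cor:exact} and Remark \ref{rem:supp} give a solution $v\in L^2$ which is a polynomial on $\Omega^-$. This polynomial is zero, because $\Omega^-$ contains arbitrarily large balls.

Assume (c). Let $f$ be a function on $\Omega^-$ with $df\in L^2$, and let $u$ be the extension of $df$ by zero. Then $du$ belongs to $\dot H^{-1}$ and is supported in $\ov\Omega$, so $du=dv$ with $v$ as in (c). The closed $L^2$ form $u-v$ equals $dF$ for a function $F$ on $\R^2$, and after adding a constant we have $F=f$ on $\Omega^-$. Thus restriction from $\R^2$ to $\Omega^-$ is onto between the Hilbert spaces of functions with square integrable gradient, modulo constants. It therefore has a bounded right inverse, and (a) follows from the results just quoted.
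\end{proof}

\section{The de Rham complex on bounded domains}\label{s:bdd}

A bounded domain has cohomology, so the homotopy identity acquires a remainder. As in \cite{CM}, the remainder is infinitely smoothing.

\begin{theorem}\label{th:bdd}
Suppose that $\Omega$ is bounded and locally uniformly acyclic. There are operators $T,K$ on $\cS'(\R^n,\Lambda)$ and $R,\tilde K$ on $\cD'(\Omega,\Lambda)$ such that:
\begin{enumerate}
\item[(i)] $dT+Td=I-K$ and $dR+Rd=I-\tilde K$;
\item[(ii)] for every scale $\A$ and every $s\in\R$, the maps $T:\A^s_{\ov\Omega}(\R^n,\Lambda)\to\A^{s+1}_{\ov\Omega}(\R^n,\Lambda)$ and $R:\A^s(\Omega,\Lambda)\to\A^{s+1}(\Omega,\Lambda)$ are bounded, and so are $K$ and $\tilde K$, with $s+1$ replaced by any real number;
\item[(iii)] $T$ maps $C_0^\infty(\Omega,\Lambda)$ into itself, and $Ku\in C_0^\infty(\Omega,\Lambda)$ whenever $\supp u\subset\ov\Omega$;
\item[(iv)] every form in the range of $\tilde K$ extends to a test form on $\R^n$.
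\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bdd}
Suppose that $\Omega$ is bounded and locally uniformly acyclic, and that $s\in\R$. The complexes $\big(\A^{s-\ell}_{\ov\Omega}(\R^n,\Lambda^\ell),d\big)$ and $\big(\A^{s-\ell}(\Omega,\Lambda^\ell),d\big)$ have the de Rham cohomology spaces $H^\ell_c(\Omega)$ and $H^\ell(\Omega)$ respectively. These are represented by forms in $C_0^\infty(\Omega,\Lambda)$ and by restrictions of test forms on $\R^n$, respectively. Moreover, if $u$ and $du$ belong to $\A^s(\Omega,\Lambda)$, then $u=dv+w$ with $v,w\in\A^{s+1}(\Omega,\Lambda)$. The same holds for the spaces of forms supported in $\ov\Omega$.
\end{corollary}

\begin{proof}
By the theorem, the inclusions
\[
C_0^\infty(\Omega,\Lambda^\ell)\subset\A^{s-\ell}_{\ov\Omega}(\R^n,\Lambda^\ell)\qquad\text{and}\qquad\A^{s-\ell}(\Omega,\Lambda^\ell)\subset\cD'(\Omega,\Lambda^\ell)
\]
are chain homotopy equivalences, with homotopy inverses $K$ and $\tilde K$. For the decomposition, take $v=Ru$ and $w=Rdu+\tilde Ku$, or $v=Tu$ and $w=Tdu+Ku$.
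\end{proof}

For example, $H(\operatorname{curl},\Omega)=H^1(\Omega)^3+\nabla H^1(\Omega)$ on every bounded weakly Lipschitz domain in $\R^3$.

\begin{proof}[Proof of Theorem \ref{th:bdd}]
Use the families \eqref{eq:Tr} and \eqref{eq:tele} of the local case, and let $\kappa$ be admissible in \eqref{eq:C} for both. Fix a sufficiently small dyadic $r_1<\kappa/4$ and put $T^\circ=\sum_{r\le r_1}T_r$. By Lemma \ref{lem:sum}, $T^\circ$ is bounded from $\A^s$ to $\A^{s+1}$, and as before
\[
dT^\circ+T^\circ d=I-\tilde P_{2r_1}.
\]
Let $\eta$ be a smooth function of $x-y$ which equals $1$ for $|x-y|\le\kappa/4$ and is supported where $|x-y|<\kappa/2$. The operator $Z$ with kernel $(1-\eta)T^\circ(x,y)$ satisfies \eqref{eq:K} with $r=1$. Define
\[
T=T^\circ-Z,\qquad K=\tilde P_{2r_1}+dZ+Zd.
\]
Then $dT+Td=I-K$, and Lemma \ref{lem:sum} gives the bounds for $T$ and $K$ on $\R^n$.

The operator $T$ is the sum of the operators with kernels $\eta T_r(x,y)$, and \eqref{eq:C} holds on the whole support of each of these. Hence $T$ preserves support in $\ov\Omega$. By \eqref{eq:deep} it maps $C_0^\infty(\Omega,\Lambda)$ continuously into itself.

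In the notation of Lemma \ref{lem:poincare}, $d\omega_{T^\circ}=-\omega_{\tilde P_{2r_1}}$ off the diagonal. Therefore
\[
\omega_K=\eta\,\omega_{\tilde P_{2r_1}}-d\eta\wedge\omega_{T^\circ}.
\]
By \eqref{eq:C}, there is $\varepsilon>0$ such that $h\ge\varepsilon$ on the support of this form. So if $\supp u\subset\ov\Omega$, then $Ku$ is supported in the compact set $\{\rho\ge\varepsilon\}$. This proves (iii).

Define $R$ by the right side of \eqref{eq:dual}, and $\tilde K$ by $\int\tilde Ku\wedge w=\int u\wedge Kw$. By (iii), these formulae define operators on $\cD'(\Omega,\Lambda)$ as well as on $\cS'(\R^n,\Lambda)$, and the operators commute with restriction to $\Omega$. Integration by parts gives (i), and Lemma \ref{lem:sum} for the transposed kernels gives (ii). Finally, if $\chi\in C_0^\infty(\Omega)$ equals $1$ near $\{\rho\ge\varepsilon\}$, then $\tilde Ku$ is the restriction of the test form $\tilde K(\chi u)$. This is (iv).
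\end{proof}

\section{Atomic decomposition of Hardy spaces of exact forms}\label{s:hardy}

In this section $\Omega$ is uniformly acyclic, $0<p\le1$, $1\le\ell\le n$, and $N\ge n(1/p-1)$ is an integer. Recall that the projection $\cS'\to\cZ'$ maps $H^p$ isomorphically onto $\dot F^0_{p,2}$ \cite[Section 5.2.4]{Tr}.

Following \cite{LM,CMT}, let $H^p_{z,d}(\ov\Omega,\Lambda^\ell)$ consist of the forms in $H^p(\R^n,\Lambda^\ell)$ which equal $dv$ for a tempered form $v$ supported in $\ov\Omega$. By Corollary \ref{cor:exact} and Remark \ref{rem:supp}, these are exactly the closed forms in $H^p(\R^n,\Lambda^\ell)$ supported in $\ov\Omega$.

\begin{definition}
An $\ell$-form $a$ is an \emph{interior exact atom} if there is a ball $B$ with $4B\subset\Omega$ such that
\begin{enumerate}
\item[(a)] $a=db$ for some $b\in L^2(\R^n,\Lambda^{\ell-1})$ supported in $\ov B$;
\item[(b)] $\|a\|_2\le|B|^{1/2-1/p}$; and
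\item[(c)] the coefficients of $a$ have vanishing moments up to order $N$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:hardy}
A form $u$ belongs to $H^p_{z,d}(\ov\Omega,\Lambda^\ell)$ if and only if $u=\sum_k\lambda_ka_k$ in $H^p$, where the $a_k$ are interior exact atoms and $(\lambda_k)\in\ell^p$. The infimum of $\sum_k|\lambda_k|^p$ over such representations is comparable to $\|u\|_{H^p}^p$.
\end{theorem}

The plan is to cut the terms of $u=\sum_rdT_ru$ into small pieces and to regroup them by a stopping time, as in \cite{FJ}. Cutting destroys moments, so we first extract $N$ derivatives from $T_r$. The potential map itself does this while keeping the supports away from the boundary.

\begin{lemma}\label{lem:factor}
There are $\varepsilon\in(0,1)$ and families $(T_r^\alpha)\in\cM^{-1}$, $|\alpha|=N$, such that $T_r=r^N\sum_\alpha\partial^\alpha T_r^\alpha$, and $h\ge\varepsilon r$ on the support of the kernel of $T^\alpha_r$.
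\end{lemma}

\begin{proof}
On $n$-forms, the identity $dT=I$ reads $f=\sum_{i=1}^n\partial_iV_if$ for $f\in\cZ$, where the scalar operators $V_i$ are, up to sign, entries of $T$. Suppose that $A\in\cM^{-1}$, and that $h\ge\varepsilon r$ on the support of the kernel of $A_r$. Letting $V_i$ act on coefficients, we have
\[
A_r=r\sum_i\partial_iA^i_r,\qquad A^i_r=r^{-1}V_iA_r.
\]
Expand $V_i$ according to $T=\sum_{r'}T_{r'}$. The almost orthogonality estimate in the proof of Lemma \ref{lem:sum} then shows that $A^i\in\cM^{-1}$.

If $\rho^-(y)\le\varepsilon r/2$, then $A_r(\cdot,y)$ is supported where $\rho\ge\varepsilon r/2$. By \eqref{eq:deep}, $A_r^i(\cdot,y)$ is supported where $\rho\ge\varepsilon'r$, with $\varepsilon'=\varepsilon\kappa/(2+2\kappa)$. Hence $h\ge\varepsilon'r$ on the whole support of the kernel of $A^i_r$. Starting from $A_r=T_r$, repeat this step $N$ times.
\end{proof}

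\begin{proof}[Proof of Theorem \ref{th:hardy}]
The coefficients of an interior exact atom are classical $H^p$ atoms. So an atomic series converges in $H^p$, with the stated upper bound for its norm. Its sum is closed and supported in $\ov\Omega$.

Conversely, let $u\in H^p_{z,d}(\ov\Omega,\Lambda^\ell)$. Then $T_r^\alpha u$ is supported where $\rho\ge\varepsilon r$. Fix a power of two $\gamma\le\varepsilon/(10n)$. For a dyadic cube $Q$ with side $\gamma r$ and lowest vertex $x_Q$, put
\[
B_Q=B(x_Q,n\gamma r),\qquad b_Q=r^N\sum_{|\alpha|=N}\partial^\alpha\Big(\chi\Big(\frac{\cdot-x_Q}{\gamma r}\Big)T_r^\alpha u\Big),
\]
where $\chi$ is as in Proposition \ref{prop:split}. The forms $b_Q$ of scale $r$ sum to $T_ru$. Each $b_Q$ is supported in $B_Q$, and $db_Q$ has vanishing moments up to order $N$. If $b_Q\ne0$, then $B_Q$ meets $\{\rho\ge\varepsilon r\}$, and so
\begin{equation}\label{eq:8B}
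8B_Q\subset\Omega.
\end{equation}
Let
\[
s_Q=\max_{|\beta|\le2}r^{|\beta|-1}\|\partial^\beta b_Q\|_\infty,\qquad g=\Big(\sum_Qs_Q^2\mathbf 1_Q\Big)^{1/2}.
\]
By \eqref{eq:point}, $g\le C(\sum_k|u_k^*|^2)^{1/2}$. Hence $\|g\|_p\le C\|u\|_{H^p}$.

For every family $\mathcal F$ of dyadic cubes,
\begin{equation}\label{eq:L2}
\Big\|\sum_{Q\in\mathcal F}db_Q\Big\|_2^2\le C\sum_{Q\in\mathcal F}s_Q^2|Q|.
\end{equation}
Indeed, let $b^r$ and $\sigma_r^2$ be the sums of $b_Q$ and of $s_Q^2|Q|$ over the cubes of $\mathcal F$ of scale $r$. By bounded overlap, $\|\partial^\beta b^r\|_2\le Cr^{1-|\beta|}\sigma_r$ for $|\beta|\le2$. Integration by parts gives $|\langle db^r,db^{r'}\rangle|\le C(r/r')\sigma_r\sigma_{r'}$ for $r\le r'$, and \eqref{eq:L2} follows. If the right side of \eqref{eq:L2} is finite and the cubes have bounded size, then $\sum_rb^r$ also converges in $L^2$.

For $k\in\Z$, let $O_k=\{g>2^k\}$, and let $\cQ_k$ consist of the cubes with $b_Q\ne0$ and
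\[
|Q\cap O_k|>\tfrac12|Q|\ge|Q\cap O_{k+1}|.
\]
Each cube with $b_Q\ne0$ belongs to exactly one $\cQ_k$, and lies in exactly one maximal cube $J$ of $\cQ_k$. For such a $J$, put $b_{k,J}=\sum_{Q\in\cQ_k,\,Q\subset J}b_Q$. This form is supported in the closure of $B=2B_J$, and $4B\subset\Omega$ by \eqref{eq:8B}. By \eqref{eq:L2},
\[
\|db_{k,J}\|_2^2\le C\sum_{Q\in\cQ_k,\,Q\subset J}s_Q^2\,|Q\setminus O_{k+1}|\le C\int_{J\setminus O_{k+1}}g^2\le C4^k|J|.
\]
So $db_{k,J}$ is $\lambda_{k,J}=C2^k|J|^{1/p}$ times an interior exact atom. The maximal cubes of $\cQ_k$ are disjoint, and therefore
\[
\sum_{k,J}\lambda_{k,J}^p\le C\sum_k2^{kp}|O_k|\le C\|g\|_p^p\le C\|u\|_{H^p}^p.
\]

It remains to justify the regrouping. Over the cubes of one scale $r$ we have $\sum s_Q^p|Q|\le\|g\|_p^p$, so $\sum s_Q\le Cr^{-n/p}\|g\|_p$. For $\varphi\in\cS$, use the vanishing moments of $db_Q$ when $r\le1$ and the integrability of $\varphi$ when $r>1$. This gives
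\[
\sum_{Q\text{ of scale }r}|\langle db_Q,\varphi\rangle|\le C_\varphi\|g\|_p\min\big\{r^{N+1+n-n/p},\,r^{-n/p}\big\},
\]
which is summable over $r$. Hence $\sum_{k,J}db_{k,J}=\sum_rdT_ru=u$ in $\cZ'$. The first series converges in $H^p$ and $u\in H^p$, so the equality holds in $H^p$.
\end{proof}

\end{document}
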